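# Cut and Cancel: A Short Proof that Biabduction in Array Separation Logic Is NP-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brotherston, Gorogiannis and Kanovich proved that biabduction in array separation logic is NP-complete and that symbolic solutions can be constructed in nondeterministic polynomial time. We give a short proof of their theorem, including its extension to restricted quantifiers and its restricted lower bound. We cut both formulas at all their endpoints and cancel the shared pieces. The remaining pieces form the solution, and correctness follows from commutativity and monotonicity of the separating conjunction. The solutions have linearly many constraints and need not order unrelated arrays.

## 1. Introduction

Given assertions $A$ and $B$, the *biabduction* problem [4] asks for an *antiframe* $X$ and a *frame* $Y$ such that

$$A*X\text{ is satisfiable}\qquad\text{and}\qquad A*X\models B*Y .$$

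We call $(X,Y)$ a *solution* of $(A,B)$.

### Previous results

Theorem 1 below is due to Brotherston, Gorogiannis and Kanovich [1, §5]. Most of their proof goes into constructing a solution from an arithmetic condition $\beta(A,B)$. It has four stages.

1. They pass to a *solution seed*, a formula that totally orders the input terms.
2. They define two covering procedures, one of them recursive, and prove termination and ordering invariants.
3. They build a model of $A*X$ and check it against those procedures.
4. They extract four families of subheaps from an arbitrary model of $A*X$. They show that these exist (four cases), are pairwise disjoint (ten cases), and cover the heap (four cases and another induction).

Their lower bound is a reduction from 3-partition.

I know of no later simplification of this construction. Brotherston and Kanovich [2] gave a short 3-colouring reduction for *satisfiability* with pointer arithmetic. Kimura and Tatsuta [7] decide *entailment* by sorting arrays and splitting them recursively. Holík et al. [6] use block splitting in a biabduction procedure that does not aim to be complete. Kimura et al. [8] treat biabduction with both arrays and lists; I could not consult that paper and make no comparison with it.

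### What is new

The contribution is Lemma 3, which replaces all four stages. It writes $A$ and $B$ over one common list of blocks. A single displayed calculation then gives both the entailment and the satisfiability of $A*X$, with no recursive procedure and no case analysis of subheaps. Section 4 shows that the solutions are as symbolic as those of [1], and that they avoid the total order whose removal is listed there as future work.

The ingredients are familiar. Cutting at all endpoints is the "elementary intervals" device of computational geometry [3], and cancelling matched atoms is the principle behind [4]. The condition $\beta$ and the fresh-value argument of Lemma 2 come from [1]. The lower bound adapts the colouring gadget of [1, 2].

We use only two external results.

- **Small solutions** [9, 10]. If a system of linear equations and inequalities with integer coefficients has a solution in $\mathbb N$, it has one whose bit length is polynomial in that of the system. The proof in [1] also relies on such a bound, since pure formulas can express any integer program.
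- **Graph 3-colourability is NP-hard** [5].

## 2. Definitions and statement

*Terms* are linear expressions in variables, with natural-number coefficients and constants written in binary. A *pure formula* is a conjunction of comparisons ($=,\ne,\le,<$) between terms.

An *atom* is either $\mathsf{array}(a,b)$ or a points-to formula $a\mapsto u$, where $a,b,u$ are terms. Its *endpoints* are $a$ and $b$, with $b:=a$ in the points-to case. A *quantifier-free symbolic heap* is a formula

$$A=\Pi_A:\sigma_1*\dots*\sigma_n,$$

where $\Pi_A$ is pure and the $\sigma_i$ are atoms. Repeated atoms count separately, and the empty $*$-conjunction is $\mathsf{emp}$. A general symbolic heap may also have a prefix of existential quantifiers.

A *stack* $s$ maps variables, and hence terms, to $\mathbb N$. A *heap* $h$ is a finite partial function from $\mathbb N$ to $\mathbb N$. The *range* of an atom under $s$ is the integer interval $[s(a),s(b)]$.

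Say that $s$ **admits** $A$ if $s$ satisfies $\Pi_A$ and the ranges of the atoms of $A$ are nonempty and pairwise disjoint. The usual semantics, unfolded, says that $s,h\models A$ if and only if

- $s$ admits $A$;
- the domain of $h$ is the union of the ranges; and
- $h(s(a))=s(u)$ for every atom $a\mapsto u$ of $A$.

Thus $A$ has a model with stack $s$ exactly when $s$ admits $A$, and the contents of array cells are arbitrary.

In general, $s,h\models P*Q$ means that $h$ is a union $h_1\circ h_2$ of heaps with disjoint domains such that $s,h_1\models P$ and $s,h_2\models Q$. For each fixed stack, $*$ is associative, commutative and monotone, with unit $\mathsf{emp}$. Quantifiers range over $\mathbb N$, and $P\models Q$ means that every model of $P$ is a model of $Q$.

**Definition.** Let $A$ and $B$ be quantifier-free. A stack $s$ is **compatible** if it admits both $A$ and $B$ and satisfies the following condition.

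> (C) If $v\mapsto w$ is an atom of $B$ and $s(v)$ lies in the range of an atom of $A$, then that atom is a points-to formula $t\mapsto u$ with $s(u)=s(w)$.

Write $a_\sigma,b_\sigma$ for the endpoints of $\sigma$. Then "$s$ admits $A$" and "$s$ is compatible" are expressed by the following formulas of [1], which have polynomial size:

$$\gamma(A)=\Pi_A\wedge\bigwedge_{\sigma\in A}a_\sigma\le b_\sigma\wedge\bigwedge_{\sigma\ne\tau\in A}(b_\sigma<a_\tau\vee b_\tau<a_\sigma),$$

$$\beta(A,B)=\gamma(A)\wedge\gamma(B)\wedge\bigwedge_{(v\mapsto w)\in B}\Big[\bigwedge_{\mathsf{array}(a,b)\in A}(v<a\vee b<v)\ \wedge\bigwedge_{(t\mapsto u)\in A}(t\ne v\vee u=w)\Big].$$

For the lower bound, write $\mathsf{array}(c,i,j)$ for $\mathsf{array}(c+i,c+j)$. We use only constraints $y=c$ and $x\le y+c$ and atoms $\mathsf{array}(c,x,x)$, where $x,y$ are variables and $c$ is a constant. All of these are allowed in the *two-variable form* of [1].

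**Theorem 1.** Let $A$ and $B$ be quantifier-free symbolic heaps.

**(a)** $(A,B)$ has a solution if and only if $\beta(A,B)$ is satisfiable, that is, some stack is compatible.

**(b)** From any compatible stack $s$ one can compute a quantifier-free solution $(X_s,Y_s)$ in polynomial time. It depends on $s$ only through the order, with ties, in which $s$ puts the terms $a_\sigma$ and $b_\sigma+1$. With suitable values for auxiliary variables, $s$ is the stack of a model of $A*X_s$.

**(c)** Suppose the variables $\vec z$ occur neither in $A$ nor on the right of a $\mapsto$ in $B$. Then $(A,\exists\vec z.B)$ has a solution if and only if $(A,B)$ does, and every solution of the latter solves the former.

**(d)** For quantifier-free instances and for those in (c), deciding whether a solution exists is in NP, and a solution can be constructed in nondeterministic polynomial time.

**(e)** Deciding whether a solution exists is NP-hard, even when $A$ and $B$ are satisfiable, quantifier-free, $\mapsto$-free and in two-variable form.

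In (c), the condition that $\vec z$ does not occur in $A$ can always be met by renaming bound variables.

## 3. Proof

### 3.1 A solution gives a compatible stack

**Lemma 2.** Let $\vec z$ be as in (c), possibly empty, and let $(X,Y)$ solve $(A,\exists\vec z.B)$. Then the stack of any model of $A*X$ becomes compatible after changing only its values on $\vec z$.

*Proof.* Let $s,h_A\models A$ and $s,h_X\models X$, with disjoint domains. Choose a number $\xi$ that differs from $s(w)$ for every atom $v\mapsto w$ of $B$. Since array contents are arbitrary, we may assume that $h_A$ stores $\xi$ in every array cell of $A$.

By the entailment, some subheap of $h_A\circ h_X$ satisfies $B$ under a stack $s'$ that differs from $s$ only on $\vec z$. The two stacks agree on the terms of $A$ and on every such $w$. In particular, $s'$ admits both $A$ and $B$.

Suppose $v\mapsto w$ is in $B$ and $s'(v)$ lies in the range of an atom of $A$. Then $h_A(s'(v))=s'(w)\ne\xi$, so that atom is not an array. It is therefore some $t\mapsto u$, and $s'(u)=h_A(s'(v))=s'(w)$. This is (C). ∎

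### 3.2 A compatible stack gives a solution

**Lemma 3.** Theorem 1(b) holds.

*Proof.* **Cut.** List the distinct numbers $s(a_\sigma)$ and $s(b_\sigma)+1$, over all atoms of $A$ and $B$, as $p_0<\dots<p_m$. For $1\le k\le m$, call $[p_{k-1},p_k-1]$ *block* $k$. If there are no atoms, there are no blocks. Take fresh variables $l_k,r_k$, and let $\hat s$ be $s$ with $l_k,r_k$ set to the two ends of block $k$.

The range of each atom $\sigma$ is a nonempty run of consecutive blocks $i,\dots,j$. Record this in the pure formula

$$T_\sigma:\qquad a_\sigma=l_i\ \wedge\ r_j=b_\sigma\ \wedge\bigwedge_{i\le k\le j}l_k\le r_k\ \wedge\bigwedge_{i\le k<j}r_k+1=l_{k+1}.$$

If $\sigma$ is an array, its *piece* on block $k$, for $i\le k\le j$, is $\mathsf{array}(l_k,r_k)$. If $\sigma$ is a points-to formula, then $i=j$ and $\sigma$ is its own piece.

Under **any** stack satisfying $T_\sigma$, the nonempty intervals $[l_i,r_i],\dots,[l_j,r_j]$ partition the range of $\sigma$. Hence, under such a stack,

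> (1) $\sigma$ is equivalent to the $*$-conjunction of its pieces, and its piece on block $k$ has range $[l_k,r_k]$.

**Cancel.** Since $s$ admits $A$, at most one atom of $A$ has a piece on block $k$. Let $A_k$ be that piece, or $\mathsf{emp}$ if there is none. Define $B_k$ in the same way. For a set $K$ of blocks, let $A_K$ and $B_K$ be the $*$-conjunctions of the $A_k$ and the $B_k$ over $k\in K$.

Let $S$ be the set of *shared* blocks, those where neither $A_k$ nor $B_k$ is $\mathsf{emp}$, and let $U$ be the set of all other blocks. Let $\Theta$ be the conjunction of

- $\Pi_B$;
- $T_\sigma$, for every atom $\sigma$ of $A$ or $B$; and
- $u=w$, for every block with $A_k=(t\mapsto u)$ and $B_k=(v\mapsto w)$.

Define

$$X_s=(\Theta:B_U),\qquad Y_s=A_U .$$

These formulas are determined by $A$, $B$ and the order of the terms $a_\sigma$ and $b_\sigma+1$. Sorting those terms computes them in polynomial time.

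**Entailment.** Fix any stack satisfying $\Pi_A\wedge\Theta$, as the stack of every model of $A*X_s$ does. On each shared block, $A_k$ implies $B_k$:

- If $B_k=\mathsf{array}(l_k,r_k)$, this holds because $A_k$ is an atom with the same range, by (1).
- If $B_k=(v\mapsto w)$, then (C) for $s$ shows that $A_k$ has the form $t\mapsto u$. Now $\Theta$ gives $t=l_k=v$ and $u=w$.

Both $\Pi_A$ and $\Pi_B$ hold under the fixed stack, so (1) and monotonicity give

$$A*X_s\ \equiv\ A_S*A_U*B_U\ \Longrightarrow\ B_S*A_U*B_U\ \equiv\ B*Y_s. \tag{2}$$

**Satisfiability.** The stack $\hat s$ satisfies $\Pi_A\wedge\Theta$: each $T_\sigma$ holds by construction, and the other conjuncts hold by compatibility. The formula $A_S*A_U*B_U$ has at most one atom for each block, and under $\hat s$ the range of that atom is that block. Blocks are nonempty and disjoint, so $\hat s$ admits this formula. By the first equivalence in (2), $A*X_s$ has a model with stack $\hat s$. ∎

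### 3.3 Parts (a), (c) and (d)

Consider three statements: some stack is compatible; $(A,B)$ has a solution; $(A,\exists\vec z.B)$ has a solution. The first implies the second by Lemma 3. The second implies the third, with the same solution, because $B\models\exists\vec z.B$. The third implies the first by Lemma 2. This proves (a) and (c).

For (d), suppose $s$ satisfies $\beta(A,B)$. For each pair of terms $t,t'$ compared in $\beta$, write down whichever of $t+1\le t'$, $t=t'$ and $t'+1\le t$ holds under $s$. This is a solvable linear system of polynomial size, and all its solutions satisfy $\beta$. By the small-solution theorem, some compatible stack has polynomial bit length on the variables of $A$ and $B$.

The algorithm guesses such a stack, evaluates $\beta$, and outputs the solution of Lemma 3 if $\beta$ holds. ∎

### 3.4 Part (e)

Let $G$ be a simple graph on the vertices $0,\dots,n-1$, where $n\ge3$, with its edges numbered $1,2,\dots$. Put

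$$A=\Big(y=0\wedge\bigwedge_{i<n}x_i\le y+2\Big):\mathsf{array}(0,y,y).$$

Let $B$ be the $*$-conjunction, over all edge numbers $e$, of

$$\mathsf{array}(ne,x_i,x_i)*\mathsf{array}(ne,x_j,x_j),\qquad\text{where edge } e \text{ is }\{i,j\}.$$

These formulas have the required syntactic form and can be computed in polynomial time.

Suppose $s(x_i)<n$ for all $i$. The two cells for edge $e$ then lie in $[ne,ne+n-1]$, so cells for different edges are distinct. Hence $s$ admits $B$ exactly when $i\mapsto s(x_i)$ is a proper colouring of $G$.

In particular, $B$ is satisfiable, by taking $x_i=i$. The formula $A$ is satisfiable by setting every variable to $0$.

Condition (C) is vacuous here. So $s$ is compatible exactly when $s(y)=0$ and $i\mapsto s(x_i)$ is a proper colouring with colours in $\{0,1,2\}$. By (a), $(A,B)$ has a solution if and only if $G$ is 3-colourable. This completes the proof of Theorem 1. ∎

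## 4. The solutions compared with those of [1]

This section is not needed for Theorem 1. It recovers the seed formulation of [1] and describes the quality of our solutions. Throughout, $A$ and $B$ are quantifier-free.

**Seeds.** Let $\mathcal T$ consist of the terms of $A$ and $B$ together with all terms $b_\sigma+1$. A *solution seed* in [1] is a satisfiable conjunction $\Delta$ of comparisons $t<t'$ and $t=t'$ over $\mathcal T$ that compares every pair of terms and entails $\beta(A,B)$.

**Corollary 4.** A seed exists if and only if a solution exists. From any seed $\Delta$ one can compute a solution $(X,Y)$ in polynomial time. Every stack satisfying $\Delta$, with suitable values for the auxiliary variables, is the stack of a model of $A*X$.

*Proof.* The formula $\beta$ is a Boolean combination of comparisons over $\mathcal T$. So the comparisons over $\mathcal T$ that hold under a compatible stack form a seed. Conversely, all stacks satisfying a seed are compatible, and they all induce the order listed in the seed. Lemma 3 needs only this order, and gives the same solution for all of them. ∎

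Thus our antiframe assumes no more about the input variables than the seed does.

**The auxiliary variables are abbreviations.** Suppose block $k$ belongs to an atom $\sigma$. If it is the first block of $\sigma$, then $\Theta$ contains $l_k=a_\sigma$. Otherwise $\Theta$ contains $r_{k-1}+1=l_k$, and the cut $p_{k-1}$ comes from an atom $\tau$ that starts at block $k$ or ends at block $k-1$. Then $\Theta$ forces $l_k=a_\tau$ or $l_k=b_\tau+1$, respectively. Symmetrically, for some atom $\tau$, $\Theta$ forces $r_k=b_\tau$ or forces $r_k+1=a_\tau$. As in [1], every endpoint in the solution is therefore an input endpoint, its successor or its predecessor.

**Size.** With $N$ input atoms there are at most $2N$ blocks, and each belongs to at most two atoms. Apart from one copy of $\Pi_B$, the solution has $O(N)$ atoms and comparisons. A seed, by contrast, has a comparison for every pair of terms.

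**No global order.** The formulas $T_\sigma$ link two blocks only when they belong to a common atom. For example, let

$$A=\mathsf{array}(x,y),\qquad B=\mathsf{array}(x,x')*\mathsf{array}(c,d).$$

Take a compatible stack with $x'<y$ and with $[c,d]$ disjoint from $[x,y]$. After substituting for the auxiliary variables, the solution is

$$X=(x\le x'\wedge x'<y\wedge c\le d):\mathsf{array}(c,d),\qquad Y=\mathsf{array}(x'+1,y).$$

It allows $[c,d]$ on either side of $[x,y]$, whereas a seed must choose a side. We do not claim that $\Theta$ is always the weakest possible pure part.

**Minimality and coverage.** There are only finitely many antiframes $X_s$, since there are finitely many orders. Together they account for every solution, up to superfluous memory.

**Proposition 5.** Let $(X',Y')$ be any solution of $(A,B)$. Suppose $s,h_A\models A$ and $s,h'\models X'$, with disjoint domains. Then $s$ is compatible, and some subheap of $h'$ satisfies $X_s$ under $\hat s$.

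*Proof.* Compatibility is Lemma 2 with $\vec z$ empty. Some subheap of $h_A\circ h'$ satisfies $B$ under $s$, and hence under $\hat s$. Since $\hat s$ satisfies $\Theta$, (1) gives a further subheap satisfying $\Theta:B_U$, which is $X_s$. Its cells lie in blocks with $A_k=\mathsf{emp}$. It is therefore disjoint from $h_A$, and so is a subheap of $h'$. ∎

An unproved remark in [1] asserts a different completeness property: a solution that imposes no total order is entailed by some computed solution. Read literally, this fails. For $A=B=(x\le y:\mathsf{emp})$, the pair $X'=Y'=\mathsf{array}(0,0)$ is such a solution, but both constructions produce only antiframes with empty heaps. Proposition 5 is the statement we prove in its place.
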